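\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Existence, Pinning and Uniqueness of Domain Walls for Three-Dimensional Notched Ferromagnetic Wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study domain walls in an infinite notched wire for the three-dimensional micromagnetic energy, including its nonlocal stray field. We prove that every notch traps a wall: the least energy of a transition between the two axial states is attained, whatever the thickness of the wire, its cross-section and the shape of the notch. The proof rests on a long-range attraction which one-dimensional models do not contain. We show that the corresponding potential obeys an inverse-square law and we identify its coefficient.

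We deduce that a wire with well separated notches stores any binary word under a weak applied field. The spacing, the admissible field and the energy barrier do not depend on the length of the word. Finally, in a thin round wire with a unimodal notch, we prove that the minimizing wall is unique up to rotation.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

A long ferromagnetic wire prefers to be magnetized along its axis, in one direction or the other. Racetrack memories encode data in a succession of such domains \cite{PHT}. In a straight wire the walls between them can slide freely, so notches are cut to hold them in place.

The mathematical theory of this device has been built on a one-dimensional model for very thin wires, in which the stray field is replaced by a local anisotropy and the notch by a weight. For this model Carbou and Sanchez \cite{CS} constructed walls which sit in the notches and resist a weak field, and Ignat \cite{Ig} proved a uniqueness theorem. C\^ote, Court\`es, Ferri\`ere, Godard-Cadillac and Privat \cite{CCFGP} then showed that a unimodal notch carries a minimizing wall, unique up to rotation. Asymptotic regimes for small constrictions are studied in \cite{Br,KS}. For the three-dimensional energy, minimizing walls in \emph{straight} wires were obtained by K\"uhn \cite{Ku} and Harutyunyan \cite{Ha}.

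The purpose of this article is to prove that notches pin walls in the three-dimensional model itself, with no small parameter and no symmetry.

\subsection{The three-dimensional model}

We write $x=(x_1,x')\in\R\times\R^2$. For a vector $f$ we set $f_\parallel=f\cdot e_1$ and $f_\perp=f-f_\parallel e_1$. Let $\omega\subset\R^2$ be a bounded connected Lipschitz open set and let $\Sigma=\R\times\omega$. The unit of length is the exchange length, and $\omega$ may have any size.

\begin{definition}
A \emph{wire} is a connected Lipschitz open set $\Omega\subset\R^3$ which coincides with $\Sigma$ outside a bounded set. Its \emph{missing volume} is $V=|\Sigma\setminus\Omega|-|\Omega\setminus\Sigma|$. It is \emph{notched} if $\Omega\neq\Sigma$ and $V\ge0$.
\end{definition}

In particular every wire $\Omega\subsetneq\Sigma$ is notched. Fields defined on $\Omega$ are extended by zero, and their gradients are computed in $\Omega$. We denote by $Pf$ the unique gradient field in $L^2(\R^3)$ such that $\dv Pf=\dv f$ in $\R^3$, when it exists. On $L^2$, the operator $P$ is the orthogonal projection onto gradients. The stray field of a magnetization $m:\Omega\to\Sp$ is $-Pm$, and its energy is
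\begin{equation*}
E(m)=\frac12\int_\Omega\big(|\nabla m|^2+Am\cdot m\big)+\frac12\int_{\R^3}|Pm|^2 .
\end{equation*}
The anisotropy $A$ is a symmetric non-negative matrix with $Ae_1=0$; soft materials correspond to $A=0$. In an applied field $he_1$, the Landau--Lifshitz--Gilbert equation with damping $\alpha>0$ is
\begin{equation}\label{LLG}\tag{LLG}
\partial_tm=-m\times H-\alpha\, m\times(m\times H),\qquad H=\Delta m-Am-Pm+he_1,
\end{equation}
with $\partial_\nu m=0$ on $\partial\Omega$.

\subsection{Energy space and domain walls}

Let $\HH(\Omega)$ be the set of $m\in H^1_{\rm loc}(\Omega;\Sp)$ of finite energy. By Lemma~\ref{signs} below, each $m\in\HH(\Omega)$ has \emph{ends} $(\sigma_-,\sigma_+)\in\{\pm1\}^2$, in the sense that $m-\sigma_\pm e_1\in L^2(\Omega\cap\{\pm x_1>0\})$. Two maps with the same ends differ by an element of $H^1(\Omega)$, and convergence in $H^1$ refers to this difference. We set
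\begin{equation*}
I_0=\inf\{E(m): m\text{ has ends }(+,+)\},\qquad I_1=\inf\{E(m): m\text{ has ends }(-,+)\},
\end{equation*}
and we denote by $\gamma$ the value of $I_1$ for the straight wire $\Sigma$. The two other pairs of ends are obtained through $m\mapsto-m$.

\begin{definition}
A \emph{ground state} is a minimizer for $I_0$. A \emph{domain wall} is a minimizer for $I_1$.
\end{definition}

A wall sent to infinity leaves a ground state behind, at a total cost $I_0+\gamma$. The question is whether the notch allows a lower energy.

\subsection{Main results}

\begin{theorem}[Every notch traps a wall]\label{thm:exist}
For every notched wire,
\[
I_1<I_0+\gamma .
\]
Every minimizing sequence for $I_0$ or for $I_1$ has a subsequence which converges in $H^1(\Omega)$. In particular, domain walls exist and form a compact set.
\end{theorem}

Theorem~\ref{thm:exist} follows from an exact description of the interaction at large distance. For $m$ with ends $(-,+)$ we define the position of the wall, and then the pinning potential, by
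\begin{equation*}
\xi(m)=\frac1{2|\omega|}\int_\Omega(\sgn x_1-m_\parallel),\qquad U(X)=\inf\{E(m):\xi(m)=X\}.
\end{equation*}
The integral converges because
\begin{equation}\label{sq}
1-\sigma m_\parallel=\tfrac12|m-\sigma e_1|^2\qquad\text{for }|m|=1,\ \sigma=\pm1 .
\end{equation}

\begin{theorem}[Inverse-square law]\label{thm:law}
For every wire, notched or not, the set $\mathcal G$ of ground states is non-empty and compact, and
\begin{equation*}
U(X)=I_0+\gamma-\frac{|\omega|\,p}{2\pi X^2}+o(X^{-2})\quad\text{as }|X|\to\infty,\qquad p=V+\frac12\max_{n\in\mathcal G}\int_\Omega|n-e_1|^2 .
\end{equation*}
If the wire is notched, then $p>0$.
\end{theorem}

We turn to applied fields and to the storage of data. Fix a notched wire $\Omega$. Given well separated points $z_1<\dots<z_N$, let $\Omega_z$ be the wire which carries a translate of the notch of $\Omega$ at each $z_i$. A \emph{word} is a sequence $(\sigma_0,\dots,\sigma_N)$ of signs. We associate with it the function $g(x_1)$ equal to $\sigma_i$ on $(z_i,z_{i+1})$, where $z_0=-\infty$ and $z_{N+1}=+\infty$. Let $D_i$ be the part of $\Omega_z$ where $x_1$ is closer to $z_i$ than to the other points $z_j$. Let $\mathcal M_i$ be the set of minimizers with ends $(\sigma_{i-1},\sigma_i)$ in the wire $\Omega+z_ie_1$. For $m\in\HH(\Omega_z)$ with ends $(\sigma_0,\sigma_N)$ we set
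\begin{equation*}
d_i(m)=\min_{n\in\mathcal M_i}\|m-n\|_{H^1(D_i)},\qquad d=\max_{1\le i\le N}d_i,\qquad E_h(m)=E(m)-h\int_{\Omega_z}(m_\parallel-g).
\end{equation*}
A \emph{dissipative trajectory} is a map $m:[0,\infty)\to\HH(\Omega_z)$ such that $m(t)-m(0)$ is continuous in $L^2$ and $E_h(m(t))\le E_h(m(0))$ for all $t$. This covers the weak solutions of \eqref{LLG} which satisfy the usual energy inequality, as in \cite{AS}. We do not discuss the Cauchy problem, and we need neither uniqueness nor regularity of its solutions.

\begin{theorem}[Pinning and storage]\label{thm:store}
Let $\Omega$ be a notched wire and $0<r\le1$. There exist $L,h_0,\delta>0$, depending only on $\Omega$, $A$ and $r$, such that the following holds for every $N\ge1$, all positions with $z_{i+1}-z_i\ge L$, every word and every $|h|\le h_0$.
\begin{itemize}
\item[(i)] $E_h$ attains its minimum $\mu$ on $\{d\le2r\}$, and $E_h\ge\mu+\delta$ on $\{r\le d\le2r\}$. The minimum is thus attained at a local minimizer of $E_h$, which is a steady state of \eqref{LLG}.
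\item[(ii)] A dissipative trajectory with $d(m(0))\le2r$ and $E_h(m(0))<\mu+\delta$ satisfies $d(m(t))<r$ for all $t\ge0$.
\end{itemize}
\end{theorem}

For $N=1$, this says that every notch has a positive depinning field. In a straight wire no wall is a local minimizer when $h\ne0$, because a translation changes $E_h$ linearly.

Our last result concerns the geometry of \cite{CCFGP}. Let $\rho:\R\to(0,1]$ be Lipschitz, equal to $1$ outside a bounded interval, non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$, with $\rho\not\equiv1$. Let $\mathcal D_\eta=\{|x'|<\eta\rho(x_1)\}$.

\begin{theorem}[Uniqueness in thin wires]\label{thm:unique}
Let $A=0$. For $\eta$ small enough, the domain wall $m_\eta$ of $\mathcal D_\eta$ is unique up to the transformations $m\mapsto Rm(R^{-1}\cdot)$, where $R$ is a rotation about $e_1$. After such a rotation, $m_\eta(x_1,\eta x')$ converges in $H^1(\mathcal D_1)$ to the wall of the one-dimensional model as $\eta\to0$.
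\end{theorem}

To our knowledge, these are the first such results for an infinite notched wire with its stray field. In the one-dimensional model the inequality $I_1<I_0+\gamma$ is immediate, since $I_0=0$ and the notch lowers the energy density of every configuration. In three dimensions a notch creates magnetic charges, and at short range it can repel a wall \cite{Pe}. Moreover, the structure of a wall in a thick wire is not known, and it may contain singularities. Theorem~\ref{thm:unique} relies on \cite{CCFGP}. It concerns minimizers, whereas \cite{CCFGP} also treats critical points, and we make no uniqueness claim for thick wires.

\medskip

The idea of the proof is that, seen from far away, every wall is a magnetic charge of size $2|\omega|$ and the notch is a dipole. The constraint $|m|=1$ fixes the sign of the axial moment of this dipole, and the resulting interaction is attractive. Interactions between the charge of a wall and the charges of a change of diameter have been computed in the physics literature with a prescribed magnetization \cite{DR}. Here the difficulty is to separate two unknown configurations at a cost smaller than $X^{-2}$. Lemma~\ref{flat} does this at a cost $O(X^{-3})$, with no regularity theory.

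The compactness scheme is that of Lions \cite{Li}. Obtaining a strict binding inequality from a long-range tail is a classical idea in quantum mechanics \cite{LT}, and Ignat and Moser \cite{IM} used it for N\'eel walls. Theorem~\ref{thm:store} is in the spirit of variational multibump constructions \cite{Se}, which avoid nondegeneracy assumptions.

Section~\ref{sec:ex} contains the proofs of Theorems~\ref{thm:exist} and~\ref{thm:law}. Theorem~\ref{thm:store} is proved in Section~\ref{sec:st} and Theorem~\ref{thm:unique} in Section~\ref{sec:un}. An estimate needed for uniqueness is postponed to Appendix~\ref{app}.

\section{Existence of the domain wall}\label{sec:ex}

We fix $R_0$ such that the wires under consideration, including $\Sigma$, lie in the tube $\{|x'|<R_0\}$. In Sections~\ref{sec:stray} and~\ref{sec:cut}, constants depend only on $\omega$, $A$ and $R_0$ unless otherwise stated. An interval $J$ is \emph{straight} if $\Omega$ and $\Sigma$ coincide in $J\times\R^2$.

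The energy is a quadratic form, which we also use for fields that are not of unit length. We write $E(f+v)=E(f)+B(f,v)+E(v)$. If $m$ is a minimizer, the variations $(m+tv)/|m+tv|$ give
\begin{equation}\label{EL}
B(m,v)=\int_\Omega\big(|\nabla m|^2+Am\cdot m+Pm\cdot m\big)\,m\cdot v\qquad\text{for all }v\in H^1\cap L^\infty(\Omega).
\end{equation}

\subsection{Estimates on the stray field}\label{sec:stray}

Let $u=e_1\one_\Sigma$ and $b=\sgn(x_1)\,u$. Then $Pu=0$, and $\dv b$ is twice the area measure of $\{0\}\times\omega$. Hence, in the tube,
\begin{equation}\label{Pb}
Pb(x)=\frac1{2\pi}\int_\omega\frac{x-(0,y')}{|x-(0,y')|^3}\,dy'=\frac{|\omega|\sgn x_1}{2\pi x_1^2}\,e_1+O(|x_1|^{-3})\qquad\text{as }|x_1|\to\infty .
\end{equation}
Let $\mathcal X$ be the space spanned by $u$, $b$ and the $L^2$ fields which vanish outside the tube. We denote by $\|f\|_i$ the $L^2$ norm of $f$ on the slab $\{i<x_1<i+1\}$. Note that $\int Pf\cdot Pv=\int Pf\cdot v$ when $v\in L^2$.

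\begin{lemma}\label{dip}
For $f,v\in\mathcal X$,
\begin{equation}\label{dipole}
\Big|\int_{\R^3}Pf\cdot Pv\Big|\le C\sum_{i,k\in\mathbb Z}\frac{\|f\|_i\,\|v\|_k}{(1+|i-k|)^3}.
\end{equation}
\end{lemma}

\begin{proof}
For $f,v\in L^2$ we decompose both fields along the slabs. We use $\|P\|\le1$ when $|i-k|\le1$, and otherwise the bound $C|x-y|^{-3}$ on the kernel of $P$. For $f\in\mathcal X$, the field $P(f\one_{|x_1|>R})$ is a fixed linear combination of $Pb(\cdot\pm Re_1)$, up to a term which tends to $0$ in $L^2$. It therefore tends weakly to $0$ as $R\to\infty$. The general case follows by truncating $f$ and $v$ and removing the two truncations one after the other.
\end{proof}

The stray field also controls the transverse components. Let $G(f;J)=\int_{J\times\omega}(|\nabla f|^2+|f_\perp|^2)$.

\begin{lemma}\label{shape}
If $J$ is straight, of length at least $1$, and $f:\Omega\to\R^3$ has finite energy, then
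\[
G(f;J)\le C\int_{J\times\omega}|\nabla f|^2+C\int_{J\times\R^2}|Pf|^2\le CE(f).
\]
\end{lemma}

\begin{proof}
It suffices to treat $J=(0,1)$. Let $Q=J\times\omega$ and let $\bar f$ be the mean of $f$ on $Q$. Choose $\chi\in C_c^\infty(J)$ with integral $1$, and $\psi\in C_c^\infty(\R^2)$ equal to $1$ on $\omega$. For $k=2,3$, the function $\varphi=\chi(x_1)\psi(x')x_k$ satisfies $\int_Q\nabla\varphi=|\omega|e_k$. Thus
\[
|\omega|\,\bar f\cdot e_k=\int_Q(\bar f-f)\cdot\nabla\varphi+\int_{\R^3}Pf\cdot\nabla\varphi ,
\]
and we conclude with the Poincar\'e inequality on $Q$.
\end{proof}

For straight wires, statements close to Lemma~\ref{shape} and to part (i) of the next lemma appear in \cite{Ha}.

\begin{lemma}\label{signs}
We have $\gamma>0$, and every $m\in\HH(\Omega)$ has the following properties.
\begin{itemize}
\item[(i)] There is $g:\R\to\{\pm1\}$ such that the number of jumps of $g$ and $\|m-g(x_1)e_1\|^2_{L^2(\Omega)}$ are at most $C_\Omega(1+E(m))$.
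\item[(ii)] Let $J$ be straight, of integer or infinite length, and let $\sigma=\pm1$. If $\|m-\sigma e_1\|^2_{L^2(J\times\omega)}\le M<2|\omega||J|$, then
\[
\|m-\sigma e_1\|^2_{H^1(J\times\omega)}\le C(1+M)\,G(m;J).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be a straight unit interval, let $\bar m$ be the mean of $m$ on $K\times\omega$, and let $\sigma_K=\pm1$ satisfy $\sigma_K\bar m_\parallel\ge0$. By the Poincar\'e inequality, $\|m-\bar m\|_{L^2(K\times\omega)}$, $1-|\bar m|$ and $|\bar m_\perp|$ are at most $CG(m;K)^{1/2}$. Hence
\begin{equation}\label{cell}
\|m-\sigma_Ke_1\|^2_{H^1(K\times\omega)}\le CG(m;K).
\end{equation}
If $K,K'$ are adjacent and $\sigma_K\ne\sigma_{K'}$, then \eqref{cell} and the Poincar\'e inequality on the double cell give $G(m;K\cup K')\ge c>0$. Together with Lemma~\ref{shape}, this proves (i) and $\gamma>0$.

For (ii), divide $J$ into unit intervals $K$. If all $\sigma_K$ equal $\sigma$, we sum \eqref{cell}. If both signs occur, then $M\le(M/c)G(m;J)$. They cannot all equal $-\sigma$, because \eqref{sq} would give $M\ge2|\omega||J|$.
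\end{proof}

\subsection{Cutting a magnetization}\label{sec:cut}

To preserve the constraint $|m|=1$ we use the projection method of Hardt, Kinderlehrer and Lin \cite{HKL}.

\begin{lemma}\label{hkl}
Let $O\subset\R^3$ be bounded and open, and let $y\in H^1(O;\R^3)$. There is $Y\in H^1(O;\Sp)$ such that $Y=y$ where $|y|=1$, $\|\nabla Y\|_{L^2}\le C\|\nabla y\|_{L^2}$, and $|Y-e|\le C|y-e|$ for every $e\in\Sp$. The constant is absolute.
\end{lemma}

\begin{proof}
For $|a|<1/2$, let $\Pi_a(y)$ be the point where the half-line from $a$ through $y$ meets $\Sp$. Then $|D\Pi_a(y)|\le C|y-a|^{-1}$. The average over $a$ of $\int_O|\nabla y|^2|y-a|^{-2}$ is at most $C\int_O|\nabla y|^2$, so we can take $Y=\Pi_a\circ y$ for a suitable $a$. The last property holds because $\Pi_a$ fixes $e$ and is uniformly Lipschitz on the ball $B_{1/4}(e)$.
\end{proof}

The following lemma is our main tool. It does not assume that $m$ solves any equation.

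\begin{lemma}[Flattening]\label{flat}
For every $M$ there are $c,C,\ell_0>0$ with the following property. Let $\ell\ge\ell_0$ be an integer, let $J=(z-7\ell,z+7\ell)$ be straight, and let $m\in\HH(\Omega)$ satisfy $\|m-\sigma e_1\|^2_{H^1(J\times\omega)}\le M$ with $\sigma=\pm1$. Then there is $\tilde m\in\HH(\Omega)$, equal to $m$ outside $J\times\omega$ and to $\sigma e_1$ for $|x_1-z|<\ell$, such that
\begin{gather}
E(\tilde m)+c\|m-\tilde m\|^2_{H^1}\le E(m)+C\ell^{-3},\label{flat1}\\
\|\tilde m-\sigma e_1\|_{H^1(O)}\le\|m-\sigma e_1\|_{H^1(O)}+C\ell^{-1/2}\quad\text{for every open }O\subset J\times\omega.\label{flat2}
\end{gather}
\end{lemma}

\begin{proof}
We may take $z=0$ and $\sigma=1$. For $0\le i<7\ell$, let $a_i$ be the $H^1$ norm of $m-e_1$ on $\{i<|x_1|<i+1\}\times\omega$, and let $T(j)=\sum_{i<j}a_i^2$. For $\ell\le j<6\ell$ we define $m^j$ as $e_1$ for $|x_1|<j$ and as $m$ for $|x_1|>j+1$. In the two remaining cells we apply Lemma~\ref{hkl} to $e_1+\chi(m-e_1)$, where $\chi(x_1)$ is $0$ near the inner face and $1$ near the outer face. The $H^1$ norm of $m^j-e_1$ on these cells is at most $Ca_j$. We set
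\[
f^j=m-m^j,\qquad r_j=\sum_{j\le i<j+\ell}a_i\,(1+i-j)^{-5/2}\ \ge a_j .
\]

\noindent\underline{Step 1}: The energy gained by one cut.

We have $T(j)\le\|f^j\|_{H^1}^2\le T(j)+Ca_j^2$. Since $f^j=m-e_1$ for $|x_1|<j$, Lemmas~\ref{signs}(ii) and~\ref{shape} give
\[
T(j)\le CG(m;(-j,j))=CG(f^j;(-j,j))\le CE(f^j).
\]
The local part of $B(m^j,f^j)$ comes from the two transition cells and is at most $Ca_j\|f^j\|_{H^1}$ in absolute value. For the nonlocal part we apply \eqref{dipole} to $m^j-u$ and $f^j$. The $L^2$ norm of $m^j-u$ on $\{i<|x_1|<i+1\}$ is zero for $i<j$, at most $Ca_i$ for $j\le i<j+\ell$, and at most $C$ for all $i$. The field $f^j$ vanishes for $|x_1|>j+1$. By the Cauchy--Schwarz inequality, for $i\ge j$ the corresponding sum over $k$ in \eqref{dipole} is at most $C(1+i-j)^{-5/2}\|f^j\|_{L^2}$. Therefore
\[
|B(m^j,f^j)|\le C(r_j+\ell^{-3/2})\|f^j\|_{H^1}.
\]
As $E(m)-E(m^j)=E(f^j)+B(m^j,f^j)$, we obtain
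\begin{equation}\label{gain}
E(m)-E(m^j)\ge c\|f^j\|^2_{H^1}+cT(j)-Cr_j^2-C\ell^{-3}.
\end{equation}

\noindent\underline{Step 2}: The choice of the cut.

Let $T_q=T((2q-1)\ell)$ for $q=1,\dots,4$, so that $T_4\le M$. For $q\le3$, Young's convolution inequality bounds the sum of $r_j^2$ over $(2q-1)\ell\le j<2q\ell$ by $CT_{q+1}$. Some $j_q$ in this range thus satisfies $r_{j_q}^2\le CT_{q+1}/\ell$, and \eqref{gain} gives
\[
E(m)-E(m^{j_q})\ge c\|f^{j_q}\|^2_{H^1}+\big[cT_q-CT_{q+1}/\ell\big]-C\ell^{-3}.
\]
If the bracket is non-negative for $q=2$ or for $q=3$, we take $\tilde m=m^{j_q}$. Otherwise $T_2\le CT_3/\ell\le CM/\ell^2$. The bracket for $q=1$ is then at least $-C\ell^{-3}$, and we take $\tilde m=m^{j_1}$. This proves \eqref{flat1}. In all cases $a_{j_q}\le r_{j_q}\le C\ell^{-1/2}$, which gives \eqref{flat2}.
\end{proof}

A flattened magnetization can be \emph{split}. Suppose that $(z-\ell,z+\ell)$ is straight and that $m=\sigma e_1$ there. The left piece $m^-$ equals $m$ for $x_1<z$ and $\sigma u$ for $x_1>z$. It lives on the wire which equals $\Omega$ to the left of $z$ and $\Sigma$ to the right. The right piece $m^+$ is defined symmetrically. Then $m=m^-+m^+-\sigma u$, and
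\begin{equation}\label{split}
E(m)=E(m^-)+E(m^+)+\int_{\R^3}Pm^-\cdot Pm^+,\qquad\Big|\int_{\R^3}Pm^-\cdot Pm^+\Big|\le\frac C\ell .
\end{equation}
The bound is \eqref{dipole} for the bounded fields $m^\pm-\sigma u$, whose supports lie on opposite sides of a gap of length $2\ell$.

\begin{corollary}[Truncation]\label{trunc}
Let $m\in\HH(\Omega)$ have right end $\sigma$. For large integers $\ell$ there is $m_\ell\in\HH(\Omega)$, equal to $m$ for $x_1<\ell$ and to $\sigma e_1$ for $x_1>7\ell$, such that $E(m_\ell)\le E(m)+O(\ell^{-3})$ and $m_\ell\to m$ in $H^1$. The same holds at the left end.
\end{corollary}

\begin{proof}
We flatten and split $m$ at $z=8\ell$, and we let $m_\ell=\tilde m^-$. Convergence follows from \eqref{flat2}. The field $v=\tilde m^+-\sigma u$ is bounded in $L^2$, so $E(\tilde m^+)\ge c\|v\|^2_{L^2}$ by Lemmas~\ref{signs}(ii) and~\ref{shape}. By \eqref{dipole}, the cross term in \eqref{split} is bounded in absolute value by
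\[
C\sum_{k\ge9\ell}(k-7\ell)^{-2}\|v\|_k\le C\ell^{-3/2}\|v\|_{L^2}\le E(\tilde m^+)+C\ell^{-3}.
\]
Hence $E(m_\ell)\le E(\tilde m)+C\ell^{-3}$, and \eqref{flat1} concludes.
\end{proof}

\subsection{A criterion for compactness}

\begin{lemma}\label{dec}
Let $(m_k)$ be a sequence in $\HH(\Omega)$ with bounded energy. Along a subsequence, there are an integer $q\ge0$, $\varepsilon\in\{0,1\}$ and functions $g_k:\R\to\{\pm1\}$ such that:
\begin{itemize}
\item[(i)] $m_k-g_ke_1$ is bounded in $L^2(\Omega)$. The function $g_k$ jumps at the origin if and only if $\varepsilon=1$. It has $q$ other jumps, whose distances to each other and to the origin tend to infinity.
\item[(ii)] $\liminf E(m_k)\ge I_\varepsilon+q\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
We start from the functions of Lemma~\ref{signs}(i). Along a subsequence the number of jumps is constant, and each distance between two jumps, or between a jump and the origin, is bounded or tends to infinity. We move the bounded jumps to the origin and merge those which stay at bounded distance from each other. This changes $g_k$ by a bounded amount in $L^2$ and gives (i).

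The origin and the $q$ other jumps delimit $q$ bounded intervals. We flatten and split $m_k$ at their midpoints, with $\ell\to\infty$ slowly enough. By \eqref{flat1} and \eqref{split}, the energies of the pieces add up to at most $E(m_k)+o(1)$. One piece lives on $\Omega$ and has energy at least $I_\varepsilon$. The $q$ others live on $\Sigma$ and have opposite ends.
\end{proof}

\begin{lemma}\label{comp}
The infimum $\gamma$ is attained. If $i\in\{0,1\}$ and $I_i<I_{1-i}+\gamma$, then every minimizing sequence for $I_i$ has a subsequence which converges in $H^1(\Omega)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{dec} to a minimizing sequence for $I_i$. Then $q+\varepsilon\equiv i$ modulo $2$ and $I_i\ge I_\varepsilon+q\gamma$, so the hypothesis forces $q=0$. Along a subsequence, $m_k-m\rightharpoonup0$ in $H^1(\Omega)$ for some $m\in\HH(\Omega)$ with the same ends. From
\[
E(m_k)=E(m)+E(m_k-m)+o(1)
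\]
we see that $m$ is a minimizer and that $E(m_k-m)\to0$. Thus the gradients converge strongly. For large $R$, Lemma~\ref{shape} gives $G(m_k;J)\to G(m;J)$ on the half-lines $J=\{\pm x_1>R\}$. By Lemma~\ref{signs}(ii), $\limsup_k\|m_k-m\|_{L^2(|x_1|>R)}$ tends to $0$ as $R\to\infty$. Rellich's theorem then gives convergence in $L^2(\Omega)$.

When $\Omega=\Sigma$ and $i=1$, we have $I_0=0$ and $I_1=\gamma$, so $q+\varepsilon=1$. We translate the only jump to the origin and argue as before.
\end{proof}

\subsection{Interaction with a distant wall}

For $n\in\HH(\Omega)$ with ends $(+,+)$, the identity \eqref{sq} shows that the axial dipole moment $\int_{\R^3}(n-u)_\parallel$ equals $-p(n)$, where
\[
p(n)=V+\frac12\int_\Omega|n-e_1|^2 .
\]

\begin{lemma}\label{inter}
Let $0<\lambda<1/2$ and $X_k\to+\infty$, and write $\tau_kf=f(\cdot+X_ke_1)$. Let $w_k\in\HH(\Sigma)$ equal $e_1$ for $x_1>\lambda X_k$, with $w_k-b$ bounded in $L^2$. Let $n_k\in\HH(\Omega)$ equal $e_1$ for $x_1<-\lambda X_k$, with $n_k\to n$ in $H^1$. Then $m_k=\tau_kw_k+n_k-u$ belongs to $\HH(\Omega)$ for large $k$, and
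\[
E(m_k)-E(w_k)-E(n_k)=
\begin{cases}
-\dfrac{|\omega|\,p(n)}{2\pi X_k^2}+o(X_k^{-2})&\text{if $n$ has ends }(+,+),\\[3mm]
-\dfrac{|\omega|^2}{\pi X_k}+o(X_k^{-1})&\text{if $n$ has ends }(+,-).
\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{split}, the left-hand side is $\int P\tau_kw_k\cdot Pn_k$. Write $w_k=b+f_k$. Write $n_k=u+v_k$ in the first case and $n_k=-b+v_k$ in the second. Then $v_k$ converges in $L^2(\R^3)$, and the supports of $\tau_kf_k$ and $v_k$ are separated by a gap of length $(1-2\lambda)X_k$. We apply \eqref{dipole} separately to the parts of $v_k$ in $\{|x_1|<R\}$ and in $\{|x_1|>R\}$, and get
\[
\Big|\int P\tau_kf_k\cdot Pv_k\Big|\le CR^{1/2}X_k^{-5/2}+CX_k^{-2}\|v_k\|_{L^2(|x_1|>R)} .
\]
Since $R$ is arbitrary, this term is $o(X_k^{-2})$.

In the first case it remains to compute $\int\tau_kPb\cdot v_k$. On the support of $v_k$ we have $x_1+X_k\ge X_k/2$. By \eqref{Pb} and the Cauchy--Schwarz inequality, the transverse components contribute $O(X_k^{-5/2})$. On the same set $X_k^2(\tau_kPb)_\parallel$ is bounded, and it tends pointwise to $|\omega|/2\pi$. Finally
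\[
(v_k)_\parallel=\one_\Omega-\one_\Sigma-\tfrac12|n_k-e_1|^2\one_\Omega
\]
converges in $L^1$ to a function with integral $-p(n)$. Dominated convergence gives the result.

In the second case, \eqref{Pb} shows that $\int\tau_kPb\cdot v_k$ and $\int\tau_kf_k\cdot Pb$ are $O(X_k^{-3/2})$. The last term is the Coulomb interaction of two charged sections:
\[
-\int\tau_kPb\cdot Pb=-\frac1\pi\int_\omega\int_\omega\frac{dx'\,dy'}{(X_k^2+|x'-y'|^2)^{1/2}}=-\frac{|\omega|^2}{\pi X_k}+O(X_k^{-3}).\qedhere
\]
\end{proof}

\begin{proposition}\label{ground}
For every wire, $I_0<I_1+\gamma$. Hence minimizing sequences for $I_0$ are precompact, and $\mathcal G$ is non-empty and compact.
\end{proposition}

\begin{proof}
Suppose that $I_0\ge I_1+\gamma$. Then $I_1<I_0+\gamma$, and Lemma~\ref{comp} provides a minimizer $n$ with ends $(+,-)$. Let $w$ be a domain wall of $\Sigma$. We truncate $w$ on the right and $n$ on the left by Corollary~\ref{trunc}, and we apply Lemma~\ref{inter} with $X=28\ell$. We obtain a magnetization with ends $(-,-)$ and energy at most $\gamma+I_1-|\omega|^2/(\pi X)+o(X^{-1})$. This is a contradiction for large $X$. The last assertions follow from Lemma~\ref{comp}.
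\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $S$ be the reflection $x_1\mapsto-x_1$. The map $m\mapsto Sm(S\cdot)$ sends $\HH(\Omega)$ onto $\HH(S\Omega)$, preserves the energy and the ends $(-,+)$, and changes $\xi$ into $-\xi$. The wires $\Omega$ and $S\Omega$ have the same $I_0$ and $p$. It is therefore enough to study $U(-X)$ as $X\to+\infty$. Throughout, $\ell=\lfloor X/28\rfloor$.

\medskip\noindent\underline{Step 1}: Upper bound.

Let $w$ be a domain wall of $\Sigma$ and let $n\in\mathcal G$ satisfy $p(n)=p$. Let $w_\ell$ and $n_\ell$ be their truncations, on the right and on the left respectively. For $t\ge2X/3$, the magnetization $w_\ell(\cdot+te_1)+n_\ell-u$ has position $-t+c_\ell$, where $c_\ell$ is independent of $t$ and bounded by \eqref{sq}. We choose $t=X+c_\ell$. Corollary~\ref{trunc} and Lemma~\ref{inter} give
\[
U(-X)\le\gamma+I_0-\frac{|\omega|\,p}{2\pi X^2}+o(X^{-2}).
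\]

\noindent\underline{Step 2}: Lower bound.

Let $X_k\to\infty$, and choose $m_k$ with $\xi(m_k)=-X_k$ and $E(m_k)\le U(-X_k)+X_k^{-3}$. It suffices to prove the lower bound along a subsequence. By Step~1, $\limsup E(m_k)\le I_0+\gamma$. We apply Lemma~\ref{dec}; here $q+\varepsilon$ is odd. By \eqref{sq},
\[
-X_k=\frac12\int_\R(\sgn x_1-g_k)\,dx_1+O(1),
\]
so $q\ge1$. The case $\varepsilon=1$ would cost at least $I_1+2\gamma$, which exceeds $I_0+\gamma$ by Proposition~\ref{ground}. Thus $\varepsilon=0$ and $q=1$, and the jump is at $-X_k+O(1)$.

We flatten and split $m_k$ at $-X_k/2$, and call the pieces $\tau_kw_k$ and $n_k$. Then $w_k-b$ is bounded in $L^2$ and $E(w_k)\ge\gamma$. By \eqref{flat1} and \eqref{split}, $(n_k)$ is a minimizing sequence for $I_0$. Along a subsequence it converges to some $n\in\mathcal G$. Lemma~\ref{inter} applies with $\lambda=\frac12-\frac1{30}$, and together with \eqref{flat1} it yields
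\[
E(m_k)\ge\gamma+I_0-\frac{|\omega|\,p(n)}{2\pi X_k^2}+o(X_k^{-2}).
\]
Since $p(n)\le p$, the expansion is proved.

\medskip\noindent\underline{Step 3}: The sign of $p$.

Suppose that $V\ge0$ and $p\le0$. Then $n=e_1\one_\Omega$ is a ground state. Write $Pn=\nabla\phi$. By \eqref{EL}, $\partial_2\phi=\partial_3\phi=0$ in $\Omega$. Since $\phi$ is harmonic in the connected set $\Omega$, its gradient is constant there, and the constant is zero because $Pn\in L^2$. As in the proof of Lemma~\ref{dip},
\[
\int_{\R^3}|Pn|^2=\lim_{R\to\infty}\int_{|x_1|<R}Pn\cdot n=0 .
\]
Hence $\partial_1\one_\Omega=\dv n=0$, which means that $\Omega=\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Theorem~\ref{thm:law}, $I_1\le U(X)<I_0+\gamma$ for large $X$. We conclude with Lemma~\ref{comp} and Proposition~\ref{ground}.
\end{proof}

\section{Pinning and storage}\label{sec:st}

In this section, constants and the terms $o(1)$ as $L\to\infty$ are uniform in $N$, in the positions and in the word. We set $\ell=\lfloor L/28\rfloor$. By \eqref{sq},
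\begin{equation}\label{zee}
E_h(m)=E(m)+\frac h2\int_{\Omega_z}g\,|m-ge_1|^2 .
\end{equation}
Cutting between all the notches at once would produce an error proportional to $N$. We cut only where a definite amount of energy can be gained.

\subsection{Repairing one notch}

\begin{lemma}\label{repair}
There are $L,h_0>0$ and $0<\delta\le r^2/3$ such that the following holds for $|h|\le h_0$. If $d(m)\le3r$ and $d_i(m)\ge r$, there is $m'$ with
\[
E_h(m')\le E_h(m)-\delta,\qquad d_i(m')\le\frac r4,\qquad d_{i\pm1}(m')\le d_{i\pm1}(m)+\frac r4,
\]
and with $d_j(m')=d_j(m)$ for $|j-i|\ge2$.
\end{lemma}

\begin{proof}
Up to translations there are only four sets $\mathcal M_j$, and they are compact. Hence
\begin{equation}\label{tails}
\|n-ge_1\|_{H^1(D_j\cap\{|x_1-z_j|>L/4\})}=o(1)\qquad\text{uniformly for }n\in\mathcal M_j .
\end{equation}
The set $D_i$ is delimited by at most two midpoints between consecutive notches. By \eqref{tails} and $d(m)\le3$, Lemma~\ref{flat} applies around each of them with $M=49$, and the corresponding intervals are disjoint. We obtain $\tilde m$ with
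\[
E(\tilde m)+c\|m-\tilde m\|_{H^1}^2\le E(m)+o(1).
\]
By \eqref{flat2} and \eqref{tails}, $d_{i\pm1}(\tilde m)\le d_{i\pm1}(m)+o(1)$.

We split $\tilde m$ at these midpoints. Let $y$ be the piece which agrees with $\tilde m$ on $D_i$. It lives on $\Omega+z_ie_1$ and has ends $(\sigma_{i-1},\sigma_i)$. Let $I$ be the least energy with these ends. Truncating a fixed minimizer at both ends, we obtain $y'$ which is at distance $o(1)$ from $\mathcal M_i$, satisfies $E(y')=I+o(1)$, and is locally constant for $|x_1-z_i|>7\ell$. Let $m'$ equal $y'$ on $D_i$ and $\tilde m$ elsewhere. For large $L$, it satisfies the required bounds on the distances $d_j$. The outer pieces of $m'$ and $\tilde m$ are the same, so \eqref{split} gives
\[
E(m)-E(m')\ge c\|m-\tilde m\|^2_{H^1}+\big(E(y)-I\big)-o(1).
\]
Since $d_i(m)\ge r$, either $\|m-\tilde m\|_{H^1}\ge r/2$, or $y$ is at distance at least $r/2$ from $\mathcal M_i$. In the second case Theorem~\ref{thm:exist} gives $E(y)-I\ge\kappa$ for some $\kappa=\kappa(r)>0$. We set $3\delta=\min(\kappa,cr^2/4,r^2)$. Then $E(m)-E(m')\ge2\delta$ for large $L$.

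The maps $m$ and $m'$ differ only on $D_{i-1}\cup D_i\cup D_{i+1}$, where both are at bounded $L^2$ distance from $ge_1$. The last term of \eqref{zee} thus changes by at most $C|h|$, which is less than $\delta$ if $h_0$ is small.
\end{proof}

\subsection{Local minimizers and their stability}

\begin{proof}[Proof of Theorem~\ref{thm:store}]
For large $L$ the set $\mathcal K=\{d\le2r\}$ is non-empty, because it contains a concatenation of truncated minimizers. It is bounded for the $H^1$ distance, so $\mu=\inf_{\mathcal K}E_h$ is finite. The function $d$ is weakly lower semicontinuous, since the sets $\mathcal M_i$ are compact.

\medskip\noindent\underline{Step 1}: The barrier.

Let $r\le d(m)\le2r$. As long as some $d_i$ is at least $r$, we apply Lemma~\ref{repair} to this index. By induction no index is used twice, and $d\le5r/2$ at every stage. Indeed, $d_i$ can increase only when $i-1$ or $i+1$ is used, hence by at most $r/2$ in total, and so it stays at most $3r/4$ once $i$ has been used. The process stops after at least one step, at an element of $\mathcal K$. Therefore $E_h(m)\ge\mu+\delta$.

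\medskip\noindent\underline{Step 2}: The minimum is attained.

Let $(m_k)$ be a minimizing sequence in $\mathcal K$. We may assume that $f_k=m_k-m\rightharpoonup0$ in $H^1$, with $m\in\mathcal K$. By \eqref{zee},
\begin{equation}\label{expand}
E_h(m_k)=E_h(m)+E(f_k)+\frac h2\int_{\Omega_z}g|f_k|^2+o(1).
\end{equation}
On a half-line $J=\{\pm x_1>R\}$ with $R$ large, $\|m_k-ge_1\|_{L^2(J\times\omega)}\le3$. Lemmas~\ref{signs}(ii) and~\ref{shape} give
\[
\|m_k-ge_1\|^2_{L^2(J\times\omega)}\le CG(m_k;J)\le CE(f_k)+CG(m;J).
\]
Since $f_k\to0$ in $L^2$ on bounded sets and $R$ is arbitrary, $\|f_k\|^2_{L^2}\le CE(f_k)+o(1)$ as $k\to\infty$, with $C$ independent of $N$. If $Ch_0\le1$, then \eqref{expand} shows that $E_h(m)=\mu$. By Step~1, $d(m)<r$. This proves (i).

\medskip\noindent\underline{Step 3}: Stability.

Consider a trajectory as in (ii), and let $\mathcal T=\{t\ge0:d(m(t))\le2r\}$. By Step~1, $d(m(t))<r$ for $t\in\mathcal T$. The set $\mathcal T$ contains $0$, and it is closed by weak lower semicontinuity.

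Let $t\in\mathcal T$ and $t_k\to t$. Then $f_k=m(t_k)-m(t)\to0$ in $L^2$, and the energy bound implies that $f_k\rightharpoonup0$ in $H^1$. We have $E_h(m(t_k))\le\mu+\delta$ and $E_h(m(t))\ge\mu$, so \eqref{expand} gives $\limsup\|f_k\|^2_{H^1}\le2\delta<r^2$. Hence $t_k\in\mathcal T$ for large $k$. Thus $\mathcal T$ is also open, and $\mathcal T=[0,\infty)$.
\end{proof}

\section{Uniqueness of the domain wall}\label{sec:un}

\subsection{The thin wire limit}

In this section $A=0$, $\omega$ is the unit disc, $\Omega=\mathcal D_1$ and $\eta\le1$. We identify a field $f$ on $\mathcal D_\eta$ with the field $f(x_1,\eta x')$ on $\Omega$. The energy divided by $\eta^2$ becomes
\[
E^\eta(f)=\frac12\int_\Omega|\nabla_\eta f|^2+\frac12\int_{\R^3}|P_\eta f|^2,\qquad\nabla_\eta=(\partial_1,\eta^{-1}\nabla'),
\]
where the rescaled field $P_\eta f$ satisfies
\begin{equation}\label{Peta}
\int_{\R^3}(P_\eta f-f)\cdot(\eta\,\partial_1\varphi,\nabla'\varphi)=0\qquad\text{for all }\varphi\in C_c^\infty(\R^3).
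\end{equation}
With \eqref{Peta}, the proof of Lemma~\ref{shape} applies to $P_\eta$ and $E^\eta$, uniformly in $\eta$. The same is then true of Lemmas~\ref{signs} and~\ref{dec}(i).

On $L^2$, the operator $P_\eta$ is the Fourier multiplier whose symbol at the frequency $(k_1,k')$ is the projection onto the direction $(\eta k_1,k')$. It converges strongly to the orthogonal projection $P_0$ obtained for $\eta=0$. By scaling, $\|P_\eta b\|_{L^2}^2=\eta\|Pb\|^2_{L^2}$. If $f$ depends only on $x_1$ in $\Omega$, then $P_0f_\perp=\frac12f_\perp$ in $\Omega$, by the formula for the field of a uniformly magnetized disc. Thus $E^\eta(w)\to E^0(w)$ for every one-dimensional magnetization $w$ with ends $(-,+)$, where
\[
E^0(f)=\frac12\int_\Omega|f'|^2+\frac12\int_{\R^3}|P_0f_\perp|^2=\frac\pi2\int_\R\Big(|f'|^2+\frac12|f_\perp|^2\Big)\rho^2\,dx_1 .
\]

After a dilation of $x_1$ by $\sqrt2$, this is a multiple of the energy studied in \cite{CCFGP}. We use two results from that article.
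\begin{itemize}
\item[(a)] Among unit fields with ends $(-,+)$, $E^0$ has a minimizer $w_*=(\sin\theta,\cos\theta,0)$ with $\cos\theta>0$, and it is unique up to rotations about $e_1$.
\item[(b)] Let $\Lambda_0=|w_*'|^2+\frac12|(w_*)_\perp|^2$. For $\zeta\in H^1(\R;\R^3)$ with $\zeta\cdot w_*=0$, we have $2E^0(\zeta)\ge\int_\Omega\Lambda_0|\zeta|^2$, with equality only if $\zeta\in\R\cos\theta\,e_3$.
\end{itemize}
Statement (a) is part of their main theorem. For (b), write $\zeta=r_1(-\cos\theta,\sin\theta,0)+r_2e_3$. The difference of the two sides is then a positive multiple of $\langle L_1r_1,r_1\rangle_s+\langle L_2r_2,r_2\rangle_s$, in the notation of \cite[Section~3.1]{CCFGP}. It is shown there, following \cite{CS}, that $L_1$ is coercive and that $L_2$ is non-negative with kernel $\R\cos\theta$.

\begin{lemma}\label{lsc}
Let $\eta\to0$ along a sequence. Suppose that $E^\eta(f_\eta)$ is bounded and that $f_\eta\to f$ in $L^2_{\rm loc}(\R^3)$. Then $f$ depends only on $x_1$ in $\Omega$, and $\liminf E^\eta(f_\eta)\ge E^0(f)$. If $E^\eta(f_\eta)\to E^0(f)$, then $\nabla_\eta f_\eta\to(f',0,0)$ and $P_\eta f_\eta\to P_0f_\perp$ strongly in $L^2$. The lower bound also holds, with $\rho$ replaced by $1$ in $E^0$, for limits of $f_\eta(\cdot+t_\eta e_1)$ with $|t_\eta|\to\infty$.
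\end{lemma}

\begin{proof}
We have $\nabla'f_\eta\to0$, and $f_\perp\in L^2$ by Lemma~\ref{shape}. If $Z$ is a weak limit of $P_\eta f_\eta$, then \eqref{Peta} gives $P_0Z=P_0f_\perp$. Hence $\|Z\|_{L^2}\ge\|P_0f_\perp\|_{L^2}$, with equality only if $Z=P_0f_\perp$. The assertions now follow from weak lower semicontinuity, and from the fact that weak convergence with convergence of the norms is strong. The argument for translates is identical.
\end{proof}

\subsection{Convergence of the walls}

We say that $m$ is \emph{normalized} if $\int_{\Omega\cap\{0<x_1<1\}}m_\perp$ is a non-negative multiple of $e_2$. Every domain wall can be normalized by a rotation.

\begin{lemma}\label{conv}
Let $m_\eta$ be normalized domain walls, with $\eta\to0$. Then $m_\eta-w_*\to0$ and $\nabla_\eta m_\eta\to(w_*',0,0)$ in $L^2(\Omega)$, and $P_\eta m_\eta\to P_0(w_*)_\perp$ in $L^2(\R^3)$.
\end{lemma}

\begin{proof}
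It suffices to argue along subsequences. By minimality, $\limsup E^\eta(m_\eta)\le E^0(w_*)$. We apply Lemma~\ref{dec}(i). Suppose that $q\ge1$. The translates of $m_\eta$ centred at an escaping jump converge locally to a one-dimensional magnetization of $\Sigma$ with opposite ends. Its energy for $\rho\equiv1$ is at least that of the standard wall $w^0=(\tanh(x_1/\sqrt2),1/\cosh(x_1/\sqrt2),0)$. The latter is strictly larger than $E^0(w^0)\ge E^0(w_*)$, because $\rho\le1$ and $\rho\not\equiv1$. This contradicts Lemma~\ref{lsc}.

Hence $q=0$, and $m_\eta-b$ is bounded in $L^2$. Any local limit has ends $(-,+)$ and minimizes $E^0$. It equals $w_*$ by (a) and the normalization. The energies converge, so Lemma~\ref{lsc} gives the strong convergence of $\nabla_\eta m_\eta$ and $P_\eta m_\eta$. The first inequality of Lemma~\ref{shape} and Lemma~\ref{signs}(ii) then show that the $L^2$ tails of $m_\eta-b$ are uniformly small. Therefore $m_\eta-w_*\to0$ in $L^2(\Omega)$.
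\end{proof}

\subsection{A contradiction by linearization}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Existence follows from Theorem~\ref{thm:exist} and convergence from Lemma~\ref{conv}. Suppose that, along a sequence $\eta\to0$, there are two distinct normalized walls $m_\eta$ and $\hat m_\eta$. Let $\zeta_\eta$ be the positive multiple of $v=\hat m_\eta-m_\eta$ such that
\begin{equation}\label{norm}
\int_\Omega\big(|\nabla_\eta\zeta_\eta|^2+|\zeta_\eta|^2\big)=1 .
\end{equation}
The two walls have the same energy, and $m_\eta\cdot v=-\frac12|v|^2$. By \eqref{EL},
\begin{equation}\label{ident}
2E^\eta(\zeta_\eta)=\int_\Omega\big(|\nabla_\eta m_\eta|^2+P_\eta m_\eta\cdot m_\eta\big)|\zeta_\eta|^2 .
\end{equation}
Along a subsequence, $\zeta_\eta\rightharpoonup\zeta=\zeta(x_1)$ in $H^1(\Omega)$. Since $H^1(\Omega)\subset L^4(\Omega)$, we also have $|\zeta_\eta|^2\rightharpoonup|\zeta|^2$ in $L^2(\Omega)$. From $\zeta_\eta\cdot(m_\eta+\hat m_\eta)=0$ we get $\zeta\cdot w_*=0$.

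\medskip\noindent\underline{Step 1}: The right-hand side of \eqref{ident} tends to $\int_\Omega\Lambda_0|\zeta|^2$.

By Lemma~\ref{conv}, $P_\eta m_\eta\cdot m_\eta\to\frac12|(w_*)_\perp|^2$ in $L^2(\Omega)$, which settles the second term. For the first, let $\bar\zeta_\eta(x_1)$ be the mean of $\zeta_\eta(x_1,\rho(x_1)y')$ over $|y'|<1$. It is bounded in $H^1(\R)$, hence in $L^\infty$, and it converges locally uniformly to $\zeta$. As $|\nabla_\eta m_\eta|^2\to|w_*'|^2$ in $L^1(\Omega)$,
\[
\int_\Omega|\nabla_\eta m_\eta|^2|\bar\zeta_\eta|^2\longrightarrow\int_\Omega|w_*'|^2|\zeta|^2 .
\]
The Poincar\'e inequality on the sections gives $\|\zeta_\eta-\bar\zeta_\eta\|_{L^2(\Omega)}\le C\eta$. By Lemma~\ref{morrey} of the appendix, $\int_\Omega|\nabla_\eta m_\eta|^2|\zeta_\eta-\bar\zeta_\eta|^2\le C\eta$. The claim follows.

\medskip\noindent\underline{Step 2}: Conclusion.

By Step~1 and Lemma~\ref{lsc}, $2E^0(\zeta)\le\int_\Omega\Lambda_0|\zeta|^2$. By (b), $\zeta$ is a multiple of $\cos\theta\,e_3$. Both walls are normalized, so $\int_{\Omega\cap\{0<x_1<1\}}\zeta\cdot e_3=0$, and $\zeta=0$. Now \eqref{ident} gives $E^\eta(\zeta_\eta)\to0$. Thus $\nabla_\eta\zeta_\eta\to0$ in $L^2$, and $(\zeta_\eta)_\perp\to0$ in $L^2$ by Lemma~\ref{shape} and Rellich's theorem. For the remaining component we write
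\[
2\sgn(x_1)\,(\zeta_\eta)_\parallel=\zeta_\eta\cdot y_\eta,\qquad y_\eta=2\sgn(x_1)e_1-m_\eta-\hat m_\eta .
\]
The fields $y_\eta$ are bounded and converge in $L^2(\Omega)$, so $|y_\eta|^2$ converges strongly in $L^2(\Omega)$. Since $|\zeta_\eta|^2\rightharpoonup0$, we obtain $(\zeta_\eta)_\parallel\to0$ in $L^2$. This contradicts \eqref{norm}.
\end{proof}

\begin{remark}
Without the assumption $V\ge0$, the coefficient $p$ can be negative. Consider a protrusion, that is, $\rho\ge1$ with $\rho-1$ nonzero and compactly supported. Then $E^\eta(e_1\one_\Omega)=\frac12\|P_\eta(e_1\one_\Omega-u)\|_{L^2}^2\to0$. By the proof of Lemma~\ref{signs} and the Poincar\'e inequality near the protrusion, the ground states tend to $e_1$ in $L^2(\Omega)$. Hence $p/\eta^2\to\pi\int(1-\rho^2)<0$, and a thin protrusion repels distant walls.
\end{remark}

\appendix

\section{A weighted inequality for thin walls}\label{app}

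The following proof adapts the small-energy regularity theory of minimizing harmonic maps \cite{SU,HKL}. We give it because the boundary is only Lipschitz and the constants must be uniform in $\eta$.

\begin{lemma}\label{morrey}
In the setting of Theorem~\ref{thm:unique}, let $m$ be a domain wall with $\eta$ small. Then
\[
\int_\Omega|\nabla_\eta m|^2|v|^2\le C\eta\int_\Omega\big(|\nabla_\eta v|^2+\eta^{-2}|v|^2\big)\qquad\text{for all }v\in H^1(\Omega).
\]
\end{lemma}

\begin{proof}
We work on the dilated wire $\eta^{-1}\mathcal D_\eta$, of radius at most $1$. There $m$ minimizes $\int|\nabla m|^2+\eta^2\int|Pm|^2$, we have $\int|\nabla m|^2\le C\eta$, and the claim reads $\int|\nabla m|^2|v|^2\le C\eta\|v\|^2_{H^1}$. By \eqref{dipole}, $Pm$ is uniformly bounded in $L^2$ on each unit segment of the wire. Thus a modification of $m$ on a set of diameter $O(t)$, with $t\le1$, changes $\int|Pm|^2$ by $O(t^{3/2})$.

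The dilated wire is bi-Lipschitz equivalent to $\R\times(0,1)^2$, uniformly in $\eta$. We transport $m$ and $v$ to this prism and extend them to $\R^3$ by even reflections. Then \eqref{EL} becomes
\begin{equation}\label{pde}
-\dv(a\nabla m)=(a\nabla m\cdot\nabla m)\,m+F\quad\text{in }\R^3 ,
\end{equation}
with test functions in $H^1\cap L^\infty$ of compact support. Here $a$ is measurable, symmetric, and uniformly bounded and elliptic, and $\|F\|_{L^2}\le C\eta^2$ on every unit ball. All the balls $B_r$ below have the same arbitrary centre.

\medskip\noindent\underline{Step 1}: A Caccioppoli inequality.

Let $r\le s<t\le2r\le1/2$ and $e\in\R^3$. Let $\chi\in C_c^\infty(B_t)$ be a cut-off equal to $1$ on $B_s$. Applying Lemma~\ref{hkl} to $(1-\chi)m+\chi e$, we obtain a competitor in each of the at most four copies of the prism which meet $B_t$. Minimality gives
\[
\int_{B_s}|\nabla m|^2\le C\int_{B_t\setminus B_s}|\nabla m|^2+\frac C{(t-s)^2}\int_{B_{2r}}|m-e|^2+C\eta^2r^{3/2}.
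\]
By hole filling and the standard iteration lemma \cite[Chapter~V, Lemma~3.1]{Gi},
\begin{equation}\label{cacc}
\int_{B_r}|\nabla m|^2\le Cr^{-2}\int_{B_{2r}}|m-e|^2+C\eta^2r^{3/2}.
\end{equation}

\noindent\underline{Step 2}: Decay of the scaled energy.

For $r\le1/2$, let $\Phi(r)=r^{-1}\int_{B_r}|\nabla m|^2+\eta^2r^{1/2}$. Let $y$ solve $\dv(a\nabla y)=0$ in $B_r$ with $y=m$ on $\partial B_r$. The solution $\varphi\in H^1_0(B_r)$ of $-\dv(a\nabla\varphi)=m-y$ satisfies $\|\varphi\|_{L^\infty}\le Cr^{1/2}\|m-y\|_{L^2}$ by \cite[Theorem~8.16]{GT}. The right-hand side of \eqref{pde} has norm at most $Cr\Phi(r)$ in $L^1(B_r)$. Testing with $\varphi$, we find
\[
\int_{B_r}|m-y|^2\le Cr^3\Phi(r)^2 .
\]
Let $e$ be the value of $y$ at the centre. By the De Giorgi--Nash estimate \cite[Theorem~8.24]{GT}, there is $\beta\in(0,1/4]$ such that $|y-e|^2\le C\kappa^{2\beta}\Phi(r)$ on $B_{2\kappa r}$ for all $\kappa\le1/4$. Then \eqref{cacc} yields
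\[
\Phi(\kappa r)\le C\big(\kappa^{2\beta}+\kappa^{-3}\Phi(r)\big)\Phi(r).
\]
We fix $\kappa$ small. Then $\Phi(\kappa r)\le\kappa^\beta\Phi(r)$ whenever $\Phi(r)$ is small enough. Since $\Phi(1/2)\le C\eta$, iteration gives
\begin{equation}\label{decay}
\int_{B_r}|\nabla m|^2\le C\eta\,r^{1+\beta}\qquad\text{for }r\le1/2 .
\end{equation}

\noindent\underline{Step 3}: The weighted inequality.

Let $W=|v|+|\nabla v|$. For almost every $x$ we have $|v(x)|\le C\int_{|x-z|<1/2}W(z)|x-z|^{-2}dz$. By the Cauchy--Schwarz inequality,
\[
|v(x)|^2\le C\int_{|x-z|<1/2}W(z)^2|x-z|^{-1-\beta/2}\,dz .
\]
By \eqref{decay} and a dyadic decomposition, $\int_{|x-z|<1/2}|\nabla m(x)|^2|x-z|^{-1-\beta/2}dx\le C\eta$ for every $z$. We multiply the bound on $|v(x)|^2$ by $|\nabla m(x)|^2$, integrate over the prism and apply Fubini's theorem.
\end{proof}

\end{document}
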